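\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CH}{\mathcal H}
\newcommand{\CB}{\mathcal B}
\newcommand{\pp}{\boldsymbol p}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\err}{\mathrm{err}}
\newcommand{\opt}{\mathrm{opt}}

\title{Agnostic Learning from Revealed Preferences\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learning from revealed preferences asks for a forecast of what a buyer will purchase, given what she bought at earlier prices and budgets. The efficient algorithms of Zadimoghaddam and Roth~\cite{ZR12} and of Balcan et al.~\cite{BDMUV14} require that one utility function explain every observation. Few samples still suffice when the model is misspecified, but efficient learning in that case has remained open, even for linear utilities.

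We give a polynomial-time approximation scheme. For every fixed $\gamma>0$, our algorithm predicts the exact bundle with error at most $(1+\gamma)\opt+\epsilon$, where $\opt$ is the error of the best linear utility, or of the best separable piecewise-linear concave utility with unknown segments. Prices and noise are arbitrary, and the algorithm also works online against an adversary. With a small tolerance on quantities, it competes with all additively separable concave utilities. The same technique lowers the best known ratio for predicting choices from menus of size $k$ from $O(\log k)$ to $1+\gamma$. Under standard complexity assumptions, the scheme cannot be made fully polynomial, and no efficient algorithm that outputs a utility function achieves any constant ratio.
\end{abstract}

\section{Introduction}

Revealed preference theory studies what purchases say about the tastes of the person who made them. Its classical question, going back to Samuelson~\cite{Sam38} and Afriat~\cite{Afr67}, is whether a finite set of observations can be explained by utility maximization. Beigman and Vohra~\cite{BV06} asked instead when the observations predict future purchases, and showed that monotonicity and concavity are not enough. Zadimoghaddam and Roth~\cite{ZR12} then gave efficient learners for linear utilities and for separable utilities with bounded second derivatives. Balcan, Daniely, Mehta, Urner and Vazirani~\cite{BDMUV14} determined the sample complexity of the linear case up to a logarithmic factor. They also treated separable piecewise-linear concave (SPLC) utilities with known segment lengths, CES utilities with known elasticity, and Leontief utilities. Amin et al.~\cite{ACDKR15} gave an online learner for the linear case.

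These algorithms assume a buyer who maximizes the same utility every time. A buyer who sometimes errs, or shops for someone else, produces data that no utility explains. The natural goal is then \emph{agnostic} learning: predict nearly as well as the best utility in a class. Balcan et al.\ showed that this is possible with few samples, but did not obtain an efficient algorithm.

There are reasons to doubt that one exists. The economist's remedy is to keep a largest consistent subset of the data~\cite{HM85}, and this is hard even to approximate~\cite{SSCD14}. The multi-class framework used in~\cite{BDMUV14} contains halfspaces, for which no constant ratio is achievable under a standard assumption~\cite{Dan16}. Even a special case without prices, where the agent picks one alternative from a menu of size $k$, has resisted a constant ratio. The best efficient algorithm we know of, due to Emamjomeh-Zadeh, Wei, Luo and Kempe~\cite{EWLK21}, makes $O(\log k)$ times as many mistakes as the best ranking of the alternatives.

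\subsection{Our Results}

We show that the ratio can be made arbitrarily close to $1$. For a market with $d$ goods and data of bit-length $n$, and for $\gamma\in(0,1]$, put
\[
 K(\kappa)=(2\kappa dn/\gamma)^{C\gamma^{-1/2}\log(2/\gamma)},
\]
where $C$ is a sufficiently large absolute constant. For fixed $\gamma$ this is a polynomial in $\kappa$, $d$ and $n$. Our main result (Theorem~\ref{t:splc}) is a polynomial-time online algorithm that forecasts the purchased bundle exactly. On every sequence of observations, and for every SPLC utility $U$ with at most $\kappa$ segments per good,
\[
 \mathbb E[\text{mistakes of the algorithm}]\ \le\ (1+\gamma)\cdot(\text{mistakes of }U)+K(\kappa).
\]
The algorithm is not told the slopes, the lengths or the number of the segments. In the statistical setting it gives error $(1+\gamma)\opt+\epsilon$ under every joint distribution of prices, budgets and purchases.

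If we only ask for an affordable forecast that contains a $1-\beta$ fraction of the purchased amount of every good, then the same guarantee holds against \emph{all} additively separable concave utilities (Theorem~\ref{t:sep}). No smoothness is needed. This covers CES utilities with unknown elasticity and Cobb--Douglas utilities, and the proof also applies to Leontief utilities. Table~\ref{tab} compares these results with earlier ones.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|c|c|}\hline
 & \textbf{Earlier efficient algorithms} & \textbf{Our ratio} & \textbf{Additive term}\\ \hline\hline
Linear & no noise \cite{ZR12,BDMUV14,ACDKR15} & $1+\gamma$ & $K(1)$\\ \hline
SPLC & no noise, known segment lengths \cite{BDMUV14} & $1+\gamma$ & $K(\kappa)$\\ \hline
Separable concave$^*$ & no noise, bounded second derivatives \cite{ZR12} & $1+\gamma$ & $K(O(n/\beta))$\\ \hline
Leontief$^*$ & no noise \cite{BDMUV14} & $1+\gamma$ & $K(O(n/\beta))$\\ \hline
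Menus of $\le k$ out of $d$ options & ratio $O(\log k)$ \cite{EWLK21} & $1+\gamma$ & $K(1)$, with $n=1$\\ \hline
\end{tabular}
\caption{Agnostic mistake bounds. Our results in the rows marked $*$ have tolerance $\beta$.}\label{tab}
\end{table}

Two features of the algorithm are unavoidable (Section~\ref{s:hard}). First, the exponent must grow as $\gamma\to0$, unless DNF formulas can be learned in polynomial time. Second, the forecasts do not come from a utility function. Under the Unique Games Conjecture, an efficient learner that outputs a utility function of any kind has error close to $1/2$ on some data that a linear utility explains almost perfectly. So one can efficiently predict a nearly rational buyer, although one cannot efficiently find a rational model of her. We do not determine the best exponent, and our sample sizes are much larger than those that~\cite{BDMUV14} obtains without a bound on running time.

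A buyer with a separable utility ranks small portions of the goods and buys them in order~\cite{ZR12}. The statement that she buys a given bundle is thus a long conjunction of pairwise comparisons, and agnostic learning of conjunctions is believed to be hard. Our main observation is that \emph{different} bundles exclude one another for a short reason: any two of them disagree about a single comparison. Each of $t+1$ candidate bundles can therefore be told from the others by $t$ comparisons. We learn scores only for these short conjunctions. We then show that the scores can be rounded to $t$ forecasts at the cost of a factor $1+O(1/t)$.

Several tools are borrowed. The constraints on our scores are in the spirit of Sherali and Adams~\cite{SA90}, and we enforce them only when rounding fails, as in~\cite{CFLP00}. Scores are learned by a kernel perceptron~\cite{FS99}, using the Chebyshev approximation of conjunctions~\cite{NS94,KKMS08}. Candidates are found by pruning prefixes, as in~\cite{KM93}. Relaxing a ranking to its pairwise comparisons appears in~\cite{HKS12,EWLK21}.

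A related line of work, online inverse linear optimization, now has optimal and efficient regret bounds~\cite{Sak26,GGLMPW26}, and bounds that tolerate corrupted rounds~\cite{OS26,Cai26}. Regret there is measured in the value of a linear objective. A wrong bundle of nearly optimal value costs almost nothing, so those results do not bound the number of wrong forecasts.

\section{Preliminaries}

We use the market of~\cite{ZR12,BDMUV14}. There is one divisible unit of each of $d$ goods, so a bundle is a vector $\xx\in[0,1]^d$. At positive prices $\pp$ and budget $B>0$, a bundle is \emph{affordable} if $\inner{\pp,\xx}\le B$.

\paragraph{Demand functions}
The demand $\CB_U(\pp,B)$ of a utility $U$ is an affordable bundle that maximizes $U$. Among the maximizers we take the cheapest ones, and among these the lexicographically largest. Ties may occur with any frequency.

An \emph{observation} is a triple $(\pp,B,\yy)$, where $\yy\in[0,1]^d$ is arbitrary. Every number in an observation is a ratio of two integers smaller than $2^n$, and $n$ is known. The parameters of utility functions may be arbitrary reals.

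\subsection{Classes of utility functions}

\begin{definition}[Separable $\CH_{sep}$]
A utility is separable if $U(\xx)=\sum_jU_j(x_j)$, where each $U_j:[0,1]\to\mathbb R\cup\{-\infty\}$ is continuous, non-decreasing, concave, and finite on $(0,1]$.
\end{definition}

An increasing transformation of $U$ does not change its demand. Hence $\CH_{sep}$ accounts for CES utilities, with $U_j(x)=a_jx^\rho/\rho$ for $0\ne\rho\le1$, and for Cobb--Douglas utilities, with $U_j(x)=a_j\log x$.

\begin{definition}[SPLC $\CH^\kappa_{splc}$ and linear $\CH_{lin}$]
The class $\CH^\kappa_{splc}$ consists of the separable utilities in which every $U_j$ is piecewise linear with at most $\kappa$ segments. The points of $(0,1)$ where the slope changes are the \emph{breakpoints}. Linear utilities $\sum_ja_jx_j$ are the case $\kappa=1$.
\end{definition}

\begin{definition}[Leontief $\CH_{leon}$]
A Leontief utility is $U(\xx)=\min_{j:a_j>0}x_j/a_j$ for a nonzero vector $\boldsymbol a\ge0$. Its demand is always a multiple of $\boldsymbol a$.
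\end{definition}

\subsection{Learning models: Online \& Statistical}

In each round of the \emph{online} model the learner sees $(\pp,B)$, forecasts a bundle $\hat\yy$, and then sees $\yy$. It makes a mistake if $\hat\yy\neq\yy$. We write $M(U)$ for the number of rounds with $\CB_U(\pp,B)\ne\yy$. Our algorithms compute $t$ forecasts deterministically and announce one of them uniformly at random. We bound the sum over rounds of the fraction of wrong forecasts, for every sequence of observations. The bounds therefore also hold when the sequence adapts to past announcements.

In the \emph{statistical} model, observations are drawn independently from an unknown distribution. The learner outputs an efficiently computable map $h$ from prices and budgets to bundles. Its error is $\err(h)=\Pr[h(\pp,B)\neq\yy]$, and the benchmark for a class $\CH$ is $\opt=\inf_{U\in\CH}\err(\CB_U)$.

\section{Efficiently learning rankings from noisy cuts}\label{s:core}

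We first solve a problem that makes no mention of prices. In the next section we reduce learning from revealed preferences to it.

\begin{definition}
A \emph{ranking} of a finite set $E$ of items is a total order on $E$, where $e\prec e'$ means that $e$ comes first. A \emph{cut} of $E$ is a function $u:E\to\{0,\frac12,1\}$ that takes the value $\frac12$ at most once. A ranking \emph{agrees} with $u$ if $u(e)>u(e')$ implies $e\prec e'$.
\end{definition}

The three values will mean not bought, partly bought and fully bought.

Fix integers $t,s\ge1$. In each round the learner receives a set $E$, together with a $0/1$ vector $\psi(e,e')$ for every ordered pair of distinct items. These vectors lie in a fixed coordinate space, have at most $s$ ones each, and are given as lists of coordinates. The learner outputs $t$ rankings of $E$ and then sees a cut $u$. Its \emph{loss} is the fraction of its rankings that do not agree with $u$.

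\begin{definition}
A \emph{$D$-sparse comparator}, for $D\ge1$, consists of a $0/1$ vector $\phi$ with at most $D$ ones and a ranking $\prec$ for each round, such that in every round $\inner{\phi,\psi(e,e')}$ equals $1$ if $e\prec e'$ and $0$ otherwise.
\end{definition}

\begin{theorem}\label{t:core}
Let $r=\lceil\sqrt t\,\log_2(4t(t+4))\rceil$. There is a deterministic algorithm with the following property. If some $D$-sparse comparator fails to agree with the cut in at most $M$ rounds, then the total loss is at most
\[
 (1+5/t)\,M+(2tsD)^{O(r)}.
\]
The running time is polynomial in the total input size and $(2tsD)^r$. The algorithm does not need to know $D$ or $M$.
\end{theorem}

\subsection{A partial order on cuts}

For cuts of the same set, write $u\sqsubset v$ if $u\neq v$ and $\lceil u(e)\rceil\le\floor{v(e)}$ for all $e$. This is a strict partial order.

\begin{lemma}\label{l:cuts}
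\begin{enumerate}
\item[(a)] If distinct cuts $u,v$ are incomparable, then there are items $e,e'$ with $u(e)>u(e')$ and $v(e)<v(e')$.
\item[(b)] A chain has at most $2|E|+1$ members. Sorting the items by decreasing sum of their values over the chain gives a ranking that agrees with every member.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that there are no such items, and sort $E$ by decreasing $u+v$. Both cuts are non-increasing in this order. So each consists of some ones, then possibly a half, then zeros. Two distinct vectors of this form are comparable.

(b) The sum $\sum_eu(e)$ increases by at least $\frac12$ at each step of a chain, which gives the bound. Let $u$ be a member with $u(e)>u(e')$. Every member $v\sqsupset u$ has $v(e)=1$, and every member $v\sqsubset u$ has $v(e')=0$. Hence $e$ has a strictly larger sum than $e'$.
\end{proof}

We will keep a list of cuts, each with an integer \emph{multiplicity} $m(u)\in\{1,\dots,t\}$. Replace each $u$ by $m(u)$ mutually incomparable copies. By Dilworth's theorem~\cite{Dil50}, either some $t+1$ copies form an antichain, or the copies can be partitioned into $t$ chains (possibly empty). Bipartite matching finds one or the other in polynomial time~\cite{Ful56}. In the first case we obtain an antichain of at most $t+1$ cuts with total multiplicity at least $t+1$. We call such an antichain \emph{overloaded}. In the second case each cut $u$ lies in exactly $m(u)$ of the chains.

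\subsection{Tests and their scores}

A \emph{test} is a set $\tau$ of at most $t$ ordered pairs of distinct items. A ranking \emph{passes} $\tau$ if $e\prec e'$ for all $(e,e')\in\tau$. We say that $\tau$ is a test \emph{for} a cut $u$ if $u(e)>u(e')$ for all $(e,e')\in\tau$. A ranking that agrees with $u$ passes every test for $u$.

Let $A$ be an antichain of at most $t+1$ cuts. For each unordered pair of members $u,v\in A$, choose $e,e'$ as in Lemma~\ref{l:cuts}(a), put $(e,e')$ into $\tau_u$, and put $(e',e)$ into $\tau_v$. We call the resulting sets $(\tau_u)_{u\in A}$ the \emph{separating tests} of $A$. Each $\tau_u$ is a test for $u$, and \emph{no ranking passes two of them}.

The next lemma turns passing a test into a linear condition.

\begin{lemma}\label{l:kernel}
Let $G^2=(t+4)^2(49t^2s)^r$. One can assign a vector $\Psi(\tau)$ to each test and a vector $\Phi$ to each $D$-sparse comparator so that $\|\Psi(\tau)\|\le G$, $\|\Phi\|^2\le(r+1)D^r$, and
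\[
 \inner{\Phi,\Psi(\tau)}=t+4\ \text{ if the comparator passes $\tau$},\qquad
 |\inner{\Phi,\Psi(\tau)}|\le\frac1{2t}\ \text{ otherwise}.
\]
The inner products $\inner{\Psi(\tau),\Psi(\tau')}$ are rational and can be computed in polynomial time, also for tests from different rounds.
\end{lemma}

\begin{proof}
Let $T_r$ be the Chebyshev polynomial of degree $r$, and define
\[
 q(\ell)=(t+4)\,\frac{T_r(1+(1-\ell)/t)}{T_r(1+1/t)}=\sum_{k=0}^rc_k\ell^k .
\]
Then $q(0)=t+4$. The inequality $T_r(x)\ge\frac12(x+\sqrt{x^2-1})^r$ for $x\ge1$ gives
\[
 T_r(1+1/t)\ge\tfrac12(1+1/\sqrt t)^r\ge\tfrac12\,2^{r/\sqrt t}\ge2t(t+4).
\]
Since $|T_r|\le1$ on $[-1,1]$, we get $|q(\ell)|\le1/(2t)$ for $\ell=1,\dots,t$. The absolute values of the coefficients of $1+(1-\ell)/t$ sum to at most $3$. The recurrence $T_{k+1}(x)=2xT_k(x)-T_{k-1}(x)$ then gives $\sum_k|c_k|\le(t+4)7^r$.

Put $\nu_\tau=\sum_{(e,e')\in\tau}\psi(e',e)$. Then $\|\nu_\tau\|\le t\sqrt s$, and $\inner{\phi,\nu_\tau}$ is the number of pairs of $\tau$ that the comparator reverses. Set
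\[
 \Phi=(\phi^{\otimes k})_{k=0}^r,\qquad \Psi(\tau)=(c_k\nu_\tau^{\otimes k})_{k=0}^r .
\]
The norm bounds follow, and $\inner{\Phi,\Psi(\tau)}=q(\inner{\phi,\nu_\tau})$. Finally, $\inner{\Psi(\tau),\Psi(\tau')}=\sum_kc_k^2\inner{\nu_\tau,\nu_{\tau'}}^k$.
\end{proof}

\subsection{The algorithm}

The learner keeps a vector $\ww$, initially zero, which stands in for $\Phi$. The \emph{score} and the \emph{level} of a test are
\[
 \sigma(\tau)=\inner{\ww,\Psi(\tau)},\qquad \lambda(\tau)=\min\{t,\max\{0,\floor{\sigma(\tau)}-2\}\}.
\]
The step size is $\eta=1/(2(t+1)^2G^2)$. Algorithm~\ref{a:main} builds its list of cuts one item at a time. A multiplicity is lowered only when some test, the \emph{witness}, justifies it. If an overloaded antichain yields no witness, then the scores are impossible for a true ranking, and we correct $\ww$.

\begin{algorithm}[h]
\caption{One round of learning rankings, on the items $e_1,\dots,e_N$}\label{a:main}
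\begin{enumerate}
\item Let $L$ contain only the cut of the empty set, with multiplicity $t$ and no witness. No cuts are discarded yet.
\item For $i=1,\dots,N$:
\begin{enumerate}
\item Replace each cut in $L$ by all its extensions to a cut of $\{e_1,\dots,e_i\}$. They inherit its multiplicity and its witness.
\item While $L$ contains an overloaded antichain $A$, form the separating tests of $A$.
\begin{itemize}
\item If $\lambda(\tau_u)<m(u)$ for some $u\in A$, set $m(u)\leftarrow\lambda(\tau_u)$ and make $\tau_u$ the witness of $u$. If now $m(u)=0$, move $u$ from $L$ to the discarded cuts.
\item Otherwise \emph{repair}: set $\ww\leftarrow\ww-\eta\sum_{u\in A}\Psi(\tau_u)$ and return to Step 1.
\end{itemize}
\end{enumerate}
\item Partition the copies of the cuts in $L$ into $t$ chains. For each chain, output the ranking of Lemma~\ref{l:cuts}(b).
\item Receive the true cut $u$. If $u\notin L$, then a restriction of $u$ was discarded; give $u$ multiplicity $0$ and the witness of that restriction. If $m(u)<t$, \emph{update}: set $\ww\leftarrow\ww+\eta\Psi(\tau)$, where $\tau$ is the witness of $u$.
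\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t:core}]
Fix the comparator and write $\sigma^*(\tau)=\inner{\Phi,\Psi(\tau)}$. We follow the potential $\|\ww-\Phi\|^2$.

\begin{claim}\label{c:repair}
A repair decreases the potential by at least $\eta/2$.
\end{claim}

An overloaded antichain $A$ has at least two members, because multiplicities are at most $t$. At a repair, each $u\in A$ has $\lambda(\tau_u)\ge m(u)\ge1$, and so $\sigma(\tau_u)\ge m(u)+2$. Therefore
\[
 \sum_{u\in A}\sigma(\tau_u)\ge(t+1)+2|A|\ge t+5 .
\]
The comparator passes at most one of these at most $t+1$ tests, so $\sum_{u\in A}\sigma^*(\tau_u)\le t+4+\frac12$. The potential thus changes by at most $-2\eta\cdot\frac12+\eta^2(t+1)^2G^2=-\eta/2$. This proves Claim~\ref{c:repair}.

\begin{claim}\label{c:update}
Let $m$ be the multiplicity of the true cut in Step 4. Let $\chi=0$ if the comparator agrees with this cut, and $\chi=1$ otherwise. The loss of the round is at most $(t-m)/t$, and Step 4 changes the potential by at most $-2\eta(t-m)+2\eta(t+5)\chi$.
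\end{claim}

The true cut lies in $m$ of the chains, which gives the bound on the loss. If $m=t$, there is no update and we are done. If $m<t$, the witness $\tau$ is a test for the true cut, since a test for a restriction is also a test for the whole cut. Moreover $\lambda(\tau)=m$, because $\ww$ has not changed since the last execution of Step 1. Hence $\sigma(\tau)<m+3$. By Lemma~\ref{l:kernel} we have $\sigma^*(\tau)\ge t+4-(t+5)\chi$, so
\[
 \sigma^*(\tau)-\sigma(\tau)\ge(t-m)+1-(t+5)\chi .
\]
The update changes the potential by at most $-2\eta(\sigma^*(\tau)-\sigma(\tau))+\eta^2G^2$. As $\eta G^2\le1$, Claim~\ref{c:update} follows.

The potential starts at $\|\Phi\|^2$ and is never negative. So at any moment, the number $R$ of repairs and the total loss $\Lambda$ of the completed rounds satisfy
\begin{equation}\label{e:potential}
 \frac\eta2\,R+2\eta t\,\Lambda\ \le\ \|\Phi\|^2+2\eta(t+5)M .
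\end{equation}
Thus $\Lambda\le(1+5/t)M+\|\Phi\|^2/(2\eta t)$, and the last term is $(2tsD)^{O(r)}$.

It remains to bound the running time. By~\eqref{e:potential}, the first $T$ rounds contain at most $2\|\Phi\|^2/\eta+4(t+5)T$ repairs. When the loop in Step 2(b) ends, the copies of $L$ form $t$ chains, so the total multiplicity is at most $t(2i+1)$. Step 2(a) at most triples it, and each iteration of the loop that is not a repair lowers it. Hence an attempt at Step 2 takes $O(tN^2)$ iterations on lists of size $O(tN)$. We store $\ww$ as a signed sum of at most $T+(t+1)R$ vectors $\eta\Psi(\tau)$, and compute scores exactly by Lemma~\ref{l:kernel}.
\end{proof}

\section{Agnostic learning from revealed preferences}

Throughout this section $t=\lceil5/\gamma\rceil$, so that $r=O(\gamma^{-1/2}\log(2/\gamma))$.

\subsection{Characterization of optimal bundles}

It is convenient to treat unspent money as a good. Add good $0$, with price $p_0=B$ and utility $U_0\equiv0$, and extend each affordable bundle by $x_0=1-\inner{\pp,\xx}/B$. The demand is then the lexicographically largest maximizer of $U$ over the vectors $\xx\in[0,1]^{d+1}$ with $\sum_{j=0}^dp_jx_j=B$.

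An \emph{item} is a pair $(j,b)$ with $0\le j\le d$ and $b\in(0,1]$. Given $U\in\CH_{sep}$, let $v_j(b)$ be the left derivative of $U_j$ at $b$. Let $f_j(b)=0$ if $U_j$ is affine on some interval $[b',b]$ with $b'<b$, and $f_j(b)=1$ otherwise. The ranking $\prec_{U,\pp}$ lists the items in decreasing lexicographic order of the key
\[
 \bigl(v_j(b)/p_j,\ f_j(b),\ -j,\ -b\bigr).
\]
This is the usual order by marginal utility per unit of money. The last three entries only resolve ties.

\begin{lemma}\label{l:greedy}
Let $U\in\CH_{sep}$ and $\xx=\CB_U(\pp,B)$.
\begin{enumerate}
\item[(a)] If $b<c$, then $(j,b)\prec_{U,\pp}(j,c)$.
\item[(b)] If $b\le x_j$ and $c>x_k$, then $(j,b)\prec_{U,\pp}(k,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By concavity, $v_j(b)\ge v_j(c)$. In case of equality, $U_j$ is affine on $[b,c]$ and $f_j(c)=0$. Either way $(j,b)$ has the larger key.

(b) By (a) we may assume $j\neq k$ and $b=x_j$. Note that $U(\xx)$ is finite, since some strictly positive bundle is affordable. Consider moving a small amount of money from good $j$ to good $k$. This cannot increase $U$, so with $U_k'$ denoting the right derivative,
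\[
 v_j(b)/p_j\ \ge\ U_k'(x_k)/p_k\ \ge\ v_k(c)/p_k .
\]
If either inequality is strict, we are done. Otherwise $U_k$ is affine on $[x_k,c]$, so $f_k(c)=0$, and we are done if $f_j(b)=1$. If $f_j(b)=0$, then a small move leaves $U$ unchanged. Since $\xx$ is the lexicographically largest maximizer, this forces $j<k$.
\end{proof}

Next we show that these rankings are sparse comparators. Call a nonnegative fraction \emph{short} if its numerator and denominator are at most $2^{2n}$. All ratios $p_j/p_k$ with $0\le j,k\le d$ are short. Consider a set of items with short quantities, and a ranking of it for each price vector $(p_0,\dots,p_d)$. We call this family of rankings \emph{$\kappa$-simple} if two conditions hold:
\begin{itemize}
\item Items of the same good are ranked by increasing quantity.
\item The quantities of each good can be split into at most $\kappa$ intervals with the following property. For $j\ne k$, whether $(j,b)$ precedes $(k,c)$ depends only on $j$, $k$, the intervals containing $b$ and $c$, and the ratio $p_j/p_k$. If it does, it still does when this ratio decreases.
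\end{itemize}
For $U\in\CH^\kappa_{splc}$, the family $\prec_{U,\pp}$ is $\kappa$-simple: take the segments, open on the left and closed on the right. For any $U\in\CH_{sep}$, the family is $\kappa$-simple on a set with at most $\kappa$ quantities per good: give each quantity its own interval. In both cases the first condition is Lemma~\ref{l:greedy}(a), and the second is read off from the keys.

\begin{lemma}\label{l:encode}
From the prices and two items with short quantities, one can compute in polynomial time a $0/1$ vector $\psi(e,e')$ with $O(n^3)$ ones, such that every $\kappa$-simple family is an $O(d^2\kappa^2n^3)$-sparse comparator.
\end{lemma}

\begin{proof}
The \emph{code} of a short number $z$ is the integer $\floor{2^{4n}z}$. It lies in $[0,2^\ell)$ for $\ell=6n+1$. Distinct short numbers differ by at least $2^{-4n}$, so the code is strictly increasing. Every integer in $[0,2^\ell)$ lies in $\ell+1$ dyadic intervals, and every interval of such integers is a disjoint union of at most $2\ell$ dyadic intervals. A \emph{dyadic box} is a product of three dyadic intervals.

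We use one coordinate for each triple $(j,k,J)$, where $j\neq k$ are goods and $J$ is a dyadic box, and one extra coordinate $*$. For $j\ne k$, the vector $\psi((j,b),(k,c))$ has a one at $(j,k,J)$ whenever $J$ contains the triple of codes of $(b,c,p_j/p_k)$. For $j=k$, it is the unit vector at $*$ if $b<c$, and zero otherwise.

Fix a $\kappa$-simple family, goods $j\ne k$, and one interval of quantities for each. The ratios at which the items of $j$ precede those of $k$ form an initial interval. So precedence holds exactly when the triple of codes lies in a certain box. Choose the smallest such box; the boxes for different pairs of intervals are then disjoint. Split each into at most $(2\ell)^3$ dyadic boxes. Let $\phi$ have ones at the corresponding coordinates and at $*$. Then $\inner{\phi,\psi(e,e')}$ is the indicator of $e\prec e'$.
\end{proof}

\subsection{Linear and SPLC}

\begin{theorem}\label{t:splc}
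Let $\gamma\in(0,1]$.
\begin{enumerate}
\item[(a)] There is an online algorithm that, on every sequence of observations, makes at most $(1+\gamma)M(U)+K(\kappa)$ mistakes in expectation, simultaneously for all $\kappa$ and all $U\in\CH^\kappa_{splc}$. Its running time over $T$ rounds is polynomial in $T$ and $K(1)$.
\item[(b)] Given $\kappa$ and $\epsilon,\delta\in(0,1)$, and $O\bigl((K(\kappa)+\log(1/(\epsilon\delta)))/\epsilon^2\bigr)$ independent observations from any distribution, one can compute in time polynomial in this number a deterministic predictor $h$ such that, with probability at least $1-\delta$,
\[
 \err(h)\le(1+\gamma)\inf_{U\in\CH^\kappa_{splc}}\err(\CB_U)+\epsilon .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from (a) by a standard conversion, given in Appendix~\ref{s:batch}. We prove (a).

\emph{The items.} We keep a grid $\Gamma_j\subseteq[0,1]$ for each good, initially $\{0,1\}$. The grid $\Gamma_0$ never changes. For $z\in[0,1)$, let $I_i(z)$ be the interval of the form $[a2^{-i},(a+1)2^{-i})$, with $a$ an integer, that contains $z$. After each round, for every $j\ge1$ with $y_j<1$, we add to $\Gamma_j$ the point $y_j$ and the endpoints of $I_0(y_j),\dots,I_{2n}(y_j)$. All grid points are short.

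The items of a round are the pairs $(j,b)$ with $b\in\Gamma_j\setminus\{0\}$. The \emph{cell} of $(j,b)$ is $[b^-,b]$, where $b^-$ is the previous grid point. We run Algorithm~\ref{a:main} on these items, with the vectors of Lemma~\ref{l:encode}.

\emph{From rankings to bundles.} Given a ranking, buy the cells in order, paying $p_j(b-b^-)$ for the cell of $(j,b)$, until exactly $B$ is spent. The last cell may be bought in part. The forecast for good $j$ is the total amount of it that was bought. This turns the $t$ rankings into $t$ forecasts.

\emph{From bundles to cuts.} If the observed $\yy$ is affordable, extend it by $y_0$ and set
\[
 u(j,b)=\begin{cases}1&\text{if }b\le y_j,\\ \frac12&\text{if }b^-<y_j<b,\\ 0&\text{otherwise.}\end{cases}
\]
The round is \emph{void} if $\yy$ is not affordable or if $u$ takes the value $\frac12$ more than once. In a void round we report the all-zero cut, with which every ranking agrees. Otherwise we report $u$. In that case any ranking that agrees with $u$ forecasts exactly $\yy$: it buys the cells of value $1$ first, and puts the remaining money, if any, into the cell of value $\frac12$.

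\emph{Analysis.} Fix $U\in\CH^\kappa_{splc}$. Call a round \emph{unresolved} if, for some $j\ge 1$, the interior of a cell of good $j$ contains both $y_j$ and a breakpoint of $U_j$.

\begin{claim}\label{c:unresolved}
At most $d\kappa(2n+1)$ rounds are unresolved.
\end{claim}

Fix a breakpoint $z$ of $U_j$, and consider the rounds in which $z$ and $y_j$ are interior to the same cell. In such a round, let $i\le2n$ be the largest index with $y_j\in I_i(z)$. If $i<2n$, we add the endpoints and the midpoint of $I_i(z)$ to the grid, and hence both endpoints of $I_{i+1}(z)$. The next such round therefore has a larger index. If $i=2n$, we add $y_j$ and the endpoints of $I_{2n}(z)$. Distinct fractions with denominators below $2^n$ differ by more than $2^{-2n}$, so there is no further such round. Summing over the breakpoints proves Claim~\ref{c:unresolved}.

Now take a round that is not unresolved and has $\yy=\CB_U(\pp,B)$. By Lemma~\ref{l:greedy}(b), the items of value $1$ precede all others in $\prec_{U,\pp}$. Let $(j,b)$ have value $\frac12$. Then $U_j$ is affine on its cell, so the keys of $(j,b)$ and $(j,y_j)$ have the same first three entries. By Lemma~\ref{l:greedy}(b) applied to $(j,y_j)$, the item $(j,b)$ precedes every $(k,c)$ with $k\ne j$ and $c>y_k$. By Lemma~\ref{l:greedy}(a), it precedes the later items of good $j$. Thus it precedes every other item of value less than $1$. In particular no second item has value $\frac12$. So the round is not void, and $\prec_{U,\pp}$ agrees with $u$.

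Let $V$ be the number of void rounds, and let $M'$ be the number of rounds in which $\prec_{U,\pp}$ fails to agree with the reported cut. These sets of rounds are disjoint, and we have shown that
\[
 V+M'\le M(U)+d\kappa(2n+1).
\]
By Theorem~\ref{t:core} and Lemma~\ref{l:encode}, the expected number of mistakes is at most
\[
 V+(1+\gamma)M'+(2t\kappa dn)^{O(r)}\ \le\ (1+\gamma)M(U)+K(\kappa).
\]
For the running time, apply Theorem~\ref{t:core} with any linear utility as the comparator, and note that each of the first $T$ rounds has $O(dnT)$ items.
\end{proof}

\subsection{Other classes of utility functions}

For general separable utilities we forecast quantities up to a chosen resolution. Let $\Gamma\subseteq[0,1]$ be a finite set of short numbers that contains $0$. Let $\floor{\xx}_\Gamma$ be the result of rounding each coordinate of $\xx$ down to $\Gamma$. A utility $U$ \emph{fits} an observation if $\floor{\CB_U(\pp,B)}_\Gamma=\floor{\yy}_\Gamma$. Let $M_\Gamma(U)$ be the number of observations that $U$ does not fit. A forecast \emph{misses} unless $\hat\yy\ge\floor{\yy}_\Gamma$ in every coordinate.

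\begin{theorem}\label{t:sep}
For every $\gamma\in(0,1]$ and every $\Gamma$ there is an online algorithm whose forecasts are affordable and whose expected number of misses is at most
\[
 (1+\gamma)M_\Gamma(U)+K(|\Gamma|)\qquad\text{for all }U\in\CH_{sep}\cup\CH_{leon}.
\]
Its running time is polynomial in $T$ and $K(|\Gamma|)$. Theorem~\ref{t:splc}(b) holds as well, with $\kappa=|\Gamma|$, when the learner is charged for missing and $U$ is charged for not fitting.
\end{theorem}

\begin{proof}
Use the fixed items $(j,b)$ with $1\le j\le d$ and $b\in\Gamma\setminus\{0\}$. Turn a ranking into a forecast by buying cells in order until the money or the cells run out. Set $u(j,b)=1$ if $b\le y_j$, and $u(j,b)=0$ otherwise. If $\floor{\yy}_\Gamma$ is not affordable, declare the round void and report the all-zero cut instead. In any other round, a ranking that agrees with $u$ buys all of $\floor{\yy}_\Gamma$ first, so it does not miss.

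Suppose that $U$ fits the observation. Then the round is not void, and $u(j,b)=1$ exactly when $b$ is at most the demand for good $j$. If $U\in\CH_{sep}$, the $|\Gamma|$-simple family $\prec_{U,\pp}$ agrees with $u$ by Lemma~\ref{l:greedy}(b). If $U\in\CH_{leon}$, rank the items by increasing $(b/a_j,j,b)$, with $b/0=\infty$. This ranking ignores prices and is $|\Gamma|$-simple. It agrees with $u$ because the demand is a multiple of $\boldsymbol a$. In the notation of the previous proof, $V+M'\le M_\Gamma(U)$, and we conclude in the same way.
\end{proof}

To obtain the form stated in the introduction, suppose that quantities are recorded by truncating them to $n-1$ binary places. Let $\Gamma$ consist of the multiples of $2^{1-n}$ in $[0,1]$ that have at most $1+\lceil\log_2(1/\beta)\rceil$ significant binary digits. Then $|\Gamma|=O(n/\beta)$, and $U$ fits every record of its own demand. A forecast that does not miss satisfies
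\[
 \hat\yy\ge(1-\beta)\yy\qquad\text{and}\qquad\inner{\pp,\hat\yy}\le B .
\]
It is therefore worth at least a $1-\beta$ fraction of $\yy$ to \emph{every} nonnegative, non-decreasing, concave utility. If $\yy$ exhausts the budget, it also predicts the spending pattern, since $\sum_jp_j|\hat y_j-y_j|\le2\sum_jp_j\max\{y_j-\hat y_j,0\}\le2\beta B$.

\subsection{Extensions}

\paragraph{Choice from menus}
Suppose that in each round an agent picks one alternative from a menu $E\subseteq\{1,\dots,d\}$, and the benchmark is the fixed ranking whose top available alternative is wrong least often. This is the sleeping experts problem with one zero-loss action. For menus of size at most $k$, the algorithm of~\cite{EWLK21} makes $O(\log k)M+O(d^2)$ expected mistakes when the benchmark makes $M$.

Let $u$ be the indicator of the chosen alternative. A ranking agrees with $u$ exactly when it puts that alternative first in $E$. Let $\psi(e,e')$ be the unit vector indexed by the pair $(e,e')$, so that every fixed ranking is a $d^2$-sparse comparator. Theorem~\ref{t:core} gives the following.

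\begin{theorem}
For every fixed $\gamma\in(0,1]$, choices from menus of any size can be predicted in polynomial time with at most $(1+\gamma)M+(2d/\gamma)^{O(\gamma^{-1/2}\log(2/\gamma))}$ expected mistakes.
\end{theorem}

\paragraph{Learning preference orderings}
Balcan et al.\ also consider an agent who reports her entire ordering of the goods by $a_j/p_j$. To learn this agnostically, run Algorithm~\ref{a:main} on the items $(j,1)$, with complete orderings in place of cuts and with all distinct orderings incomparable. Two distinct orderings disagree about some pair, so Lemma~\ref{l:cuts} holds trivially. An ordering of $i-1$ items has $i$ extensions, so the lists remain polynomial in size. The rest of the analysis is unchanged, and the entire ordering is predicted with at most $(1+\gamma)M+K(1)$ expected mistakes, where $M$ is the number of mistakes of the best $\boldsymbol a\ge 0$.

\paragraph{Measurement error}
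Theorem~\ref{t:sep} also tolerates a small error in every record. Fix a sequence of $T$ observations in advance. Suppose that in all but $M$ rounds each $y_j$ is within $\alpha=2^{-i}$ of the demand of $U$, where $i\le n$. Choose an integer $Q$ and a uniformly random residue modulo $Q$. Let $\Gamma$ consist of $0$ and the points $a\alpha\in[0,1]$ for which the integer $a$ has this residue. A half-open interval of length at most $\alpha$ contains at most one multiple of $\alpha$, so $U$ fits each accurate round with probability at least $1-d/Q$. Hence $\hat y_j\ge y_j-Q\alpha$ for all $j$, except in an expected number of rounds at most $(1+\gamma)(M+dT/Q)+K(2+1/(Q\alpha))$.

\section{Limits of efficient learning}\label{s:hard}

Both limits already hold for linear utilities in the statistical model. We write $\ee_j$ for the bundle that consists of one unit of good $j$.

\subsection{The dependence on $\gamma$}

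An efficient agnostic learner for conjunctions yields an efficient PAC learner for DNF formulas~\cite{KSS94}. The latter is impossible under any of several standard assumptions~\cite{DS16,DV21,Var26}. The following reduction adapts the ones given for sleeping experts in~\cite{KS14,EWLK21}.

\begin{theorem}
If $\CH_{lin}$ can be learned to error $(1+\gamma)\opt+\epsilon$ in time polynomial in $d$, $n$, $1/\gamma$, $1/\epsilon$ and $1/\delta$, then conjunctions can be learned agnostically in polynomial time.
\end{theorem}

\begin{proof}
By adding negated variables, it suffices to learn monotone conjunctions over $\{0,1\}^k$ with excess error $\epsilon'$. We use $d=k+1$ goods and budget $1$. A point $\xi\in\{0,1\}^k$ is mapped to the prices $p_j=1$ if $\xi_j=0$, $p_j=k+3$ if $\xi_j=1$, and $p_{k+1}=1$. Let $\zz_j=\ee_j/p_j$ be the bundle that spends the whole budget on good $j$.

For $S\subseteq\{1,\dots,k\}$, let $U_S$ have coefficients $a_j=j+2$ for $j\in S$, $a_{k+1}=2$, and $a_j=1$ otherwise. If $\xi$ satisfies the conjunction over $S$, the demand of $U_S$ is $\zz_{k+1}$. If not, it is $\zz_j$ for the largest $j\in S$ with $\xi_j=0$.

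To generate an observation, draw a labeled example. If it is negative, report $\zz_j$ for a uniformly random $j\le k$. If it is positive, report $\zz_{k+1}$ with probability $1/k$, and otherwise discard the example and draw again. Let $Z\in[1/k,1]$ be the probability that an example is kept.

Given a predictor $h$, let $g_h$ classify $\xi$ as positive exactly when $h$ forecasts $\zz_{k+1}$. Let $\mathrm{acc}(g_h)$ be its accuracy on the original examples. Then
\[
 \mathrm{acc}(g_h)\ \ge\ kZ\,(1-\err(h)),
\]
with equality when $h$ is the demand of $U_S$, in which case $g_h$ is the conjunction over $S$. Run the learner with $\gamma=\epsilon=\epsilon'/(2k)$. Its output satisfies $\err(h)\le\err(\CB_{U_S})+\epsilon'/k$ for every $S$. So the accuracy of $g_h$ is within $\epsilon'$ of that of the best conjunction.
\end{proof}

\subsection{Learners that output a utility function}

We use the following theorem of Guruswami et al.~\cite{GHMRC11}. Assume the Unique Games Conjecture and fix $\zeta>0$. Then it is NP-hard to distinguish weighted directed graphs in which some vertex ordering has a $1-\zeta$ fraction of the arc weight pointing forward, from those in which no ordering has more than $\frac12+\zeta$.

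\begin{theorem}
Assume the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and fix $\zeta>0$. No polynomial-time learner, on every distribution with $\inf_{U\in\CH_{lin}}\err(\CB_U)\le\zeta$, outputs with probability at least $2/3$ an efficiently computable utility $W$ with $\err(\CB_W)\le\frac12-\zeta$. This holds even if $W$ need not be separable or concave.
\end{theorem}

\begin{proof}
Given a graph on $d$ vertices, draw an arc $(i,j)$ according to its weight. Output the observation with $B=p_i=p_j=1$, all other prices equal to $d+1$, and $\yy=\ee_i$. Given an ordering of the vertices, assign them the coefficients $d,d-1,\dots,1$ in that order. The resulting linear utility explains every forward arc.

Conversely, given $W$, order the vertices by decreasing $W(\ee_i)$, with ties going to the smaller index. Suppose that $W$ explains the arc $(i,j)$. The bundle $\ee_j$ was available at the same cost as $\ee_i$, so $i$ precedes $j$. Thus, whenever some ordering achieves $1-\zeta/2$, the learner finds one that achieves $\frac12+\zeta$. This decides the problem of~\cite{GHMRC11} with parameter $\zeta/2$.
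\end{proof}

\appendix
\section{From online to statistical learning}\label{s:batch}

We prove Theorem~\ref{t:splc}(b) by the usual argument~\cite{CCG04}. The statistical part of Theorem~\ref{t:sep} has the same proof, with missing and not fitting in place of errors.

Write $K=K(\kappa)$ and run the online algorithm on $T$ independent observations. For $i\le T$ and $a\le t$, let $h_{i,a}(\pp,B)$ be the $a$-th forecast that the algorithm would make in round $i$ on input $(\pp,B)$. This is a deterministic predictor that depends only on the first $i-1$ observations. We evaluate it by running Steps 1--3 of Algorithm~\ref{a:main} on a copy of the saved state. This takes polynomial time, because the bound on the running time holds for every sequence.

Let $\Lambda_i\in[0,1]$ be the fraction of wrong forecasts in round $i$. Its expectation given the earlier rounds is $\frac1t\sum_a\err(h_{i,a})$. Fix $U$ with $\err(\CB_U)\le\opt+\epsilon/8$. By the inequalities of Azuma and Hoeffding, with probability at least $1-2\delta/3$ we have both
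\[
 \frac1t\sum_{i,a}\err(h_{i,a})\le\sum_i\Lambda_i+\sqrt{2T\ln(3/\delta)}
 \qquad\text{and}\qquad
 M(U)\le T\,\err(\CB_U)+\sqrt{T\ln(3/\delta)} .
\]
The online bound gives $\sum_i\Lambda_i\le(1+\gamma)M(U)+K$. So the average error of the $tT$ predictors is at most
\[
 (1+\gamma)\opt+\frac\epsilon4+\frac KT+4\sqrt{\frac{\ln(3/\delta)}T}.
\]
This is at most $(1+\gamma)\opt+\epsilon/2$ for a suitable $T=O((K+\log(1/\delta))/\epsilon^2)$. Finally, draw $O(\log(3tT/\delta)/\epsilon^2)$ fresh observations. With probability at least $1-\delta/3$, they estimate the error of every $h_{i,a}$ to within $\epsilon/4$. The predictor with the smallest estimate then has error at most $(1+\gamma)\opt+\epsilon$. \qed

\end{document}
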